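\documentclass{article}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\xhdr}[1]{\paragraph{\bf #1.}}

\title{Planning Against a Prophet by Backward Induction:\\ A Short Proof and a Better Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cristi and Oren study an agent who walks through a directed acyclic graph and learns the random value of an edge only on reaching its tail. Suppose that $k$ paths cover the nodes and that every edge carries at most $d$ labels of limited capacity. Their main theorem says that the agent can collect a $\frac{1}{k(d+2)}$ fraction of the expected value of the best feasible path in hindsight. We give a short proof of this theorem, made of one backward induction and two telescoping sums.

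The proof gives the stronger ratio $\frac{1}{k(d+1)+1}$, with a deterministic algorithm that never computes a path cover. Without labels the ratio is $\frac{1}{k+1}$, which is best possible for every $k$.
\end{abstract}

\section{Introduction}

In the basic prophet inequality, a decision maker (DM) is shown independent non-negative rewards one at a time. She may keep a single reward and cannot return to one that she has passed. If she knows the distributions, she can earn half as much in expectation as a prophet who sees the whole sequence in advance~\cite{KS78}. One proof of this fact looks at the DM's optimal continuation values: the prophet's advantage is bounded by their successive differences, and these differences telescope (see~\cite{HK81}). We show that the same reasoning works when the DM has to choose a whole path in a graph.

\xhdr{Graph-Theoretic Framework}
The setting is due to Cristi and Oren~\cite{CO24}. The DM walks from $s$ to $t$ in a directed acyclic graph, sees the values of the edges leaving her current node, and earns the values of the edges she follows. Each edge may consume one unit of up to $d$ limited resources, called labels. The width $k$ is the least number of $s,t$-paths that together visit every node. The main theorem of Cristi and Oren~\cite[Theorem~4]{CO24} provides a $\frac{1}{k(d+2)}$-competitive algorithm.

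Their proof has two stages. For width $1$, they sample the prophet's path conditionally on the values at the current node, and use contention resolution to follow each sampled edge with a calibrated probability. For width $k$, they build $k$ auxiliary graphs of width $1$ in which artificial edges stand for detours. They then compare the prophets of these graphs with the original prophet, and simulate the first algorithm on a random one of them.

\xhdr{Results: Unlabeled Edges}
Our proof uses neither stage and treats all widths at once. Without labels, we analyze the ordinary dynamic program (\Cref{sec:unlabeled}). We attach a non-negative \emph{surplus} to each node. Telescoping along the prophet's path shows that the prophet's advantage is at most the total expected surplus. Telescoping along a covering path shows that its nodes hold at most the DM's value in expected surplus. This gives the ratio $\frac{1}{k+1}$.

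Cristi and Oren obtained $\frac1{2k}$ for this case, and $\frac{1}{k+1}$ for graphs composed of disjoint paths. They showed that $\frac{1}{k+1}$ cannot be beaten, and asked whether a suitable path cover always makes it attainable. We find that it is always attainable, with no cover to choose.

\xhdr{Results: Edge Labels and Capacities}
For the full theorem we add label prices to the dynamic program (\Cref{sec:labels}). The price of a label is the expected surplus at later nodes that relies on the label, divided by its capacity. Thus, by the time the DM exhausts a label, she has been compensated for whatever its absence can cost her. Every unit of surplus enters at most $d$ prices, and the ratio becomes $\frac{1}{k(d+1)+1}$. This equals the ratio of~\cite{CO24} for $k=1$ and is strictly larger for $k\ge2$.

\subsection{Related Work}

The closest work is that of Cristi and Oren~\cite{CO24}, to whom we owe the model, the theorem and \Cref{ex:tight}. We are not aware of another proof of their theorem or of an earlier improvement of its ratio. For a single choice, our argument for unlabeled edges is essentially the classical backward-induction proof mentioned above.

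Our treatment of labels adapts a method from revenue management. Adelman~\cite{A07} approximates value functions by affine functions whose slopes are time-dependent prices. Rusmevichientong, Sumida and Topaloglu~\cite{RST20} construct linear approximations by a backward recursion, show by induction that a policy earns at least the approximation, and obtain a factor of $1/2$ for reusable products. Ma, Rusmevichientong, Sumida and Topaloglu~\cite{MRST20} use a backward recursion to obtain $\frac{1}{d+1}$ when each product needs at most $d$ resources; see also Jiang~\cite{J23}. \Cref{lem:online} follows the pattern of these works.

Pricing a resource by the surplus that it can block is also known in the prophet inequality literature. Correa, Cristi, Fielbaum, Pollner and Weinberg~\cite{CCFPW22} do so for bundles of at most $d$ items, and MacRury, Nuti and Vondr\'ak~\cite{MNV26} for matchoids. Both obtain their prices as a fixed point. What we add is to measure the surplus of a node against its best unlabeled successor, so that a path cover bounds the total surplus. None of the cited results is used in our proofs.

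\section{Model}

Let $G=(V,E)$ be a finite directed acyclic graph, possibly with parallel edges, with a start $s$ and a target $t$. Every edge $e$ has a random value $w_e\geq0$, and the joint distribution is known. Write $W_u$ for the vector of values of the edges leaving $u$. The DM begins at $s$. At a node $u\neq t$ she learns $W_u$ and then follows an edge out of $u$. Her total value is denoted by $ALG$, and $OPT$ is the largest total value of a feasible $s,t$-path. An algorithm is $\alpha$-competitive if its path is always feasible and $\E(ALG)\geq\alpha\,\E(OPT)$.

\paragraph{Correlation.}
The vectors $W_u$ are mutually independent. No assumption is made about the dependence within one vector.

\paragraph{Path Covering.}
The \emph{width} of $G$ is the least $k$ for which some $k$ paths from $s$ to $t$ visit all of $V$. Since every node lies on an $s,t$-path, we can name the nodes $s=1,2,\dots,n=t$ so that $u<v$ for every edge $(u,v)$.

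\paragraph{Edge Labels.}
There is a finite set $L$ of labels, and label $\ell$ has capacity $c_\ell\geq1$. Edge $e$ carries a set $L_e\subseteq L$ of at most $d$ labels, with indicator vector $a_e\in\{0,1\}^L$. A path $P$ is \emph{feasible} if $\sum_{e\in P}a_e\leq c$ coordinatewise. By rounding down, we may take the capacities to be integers.

As in~\cite{CO24}, the ends of each labeled edge are also joined by an unlabeled edge or, more generally, by a directed path of unlabeled edges. Substituting these into a cover shows that \emph{$k$ unlabeled $s,t$-paths cover $V$}. In particular, an unlabeled edge leaves every node other than $t$.

We may also assume that all values have finite mean. Indeed, if $\E(w_e)=\infty$, a fixed $s,t$-path through $e$ whose other edges are unlabeled is feasible and has infinite expected value.

\section{General Graphs}

We begin with unlabeled edges, where the two telescoping sums are easiest to see. The proof of the full theorem is contained in \Cref{sec:labels} and does not depend on this special case.

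\subsection{Unlabeled Edges}\label{sec:unlabeled}

\begin{theorem}\label{thm:unlabeled}
On an unlabeled graph of width $k$, some deterministic algorithm achieves $\E(ALG)\geq\frac{1}{k+1}\E(OPT)$.
\end{theorem}

\paragraph{Algorithm.}
Set $h_n=0$ and $h_u=\E\big(\max_{e=(u,v)}\{w_e+h_v\}\big)$ for $u=n-1,\dots,1$. At node $u$, follow an edge that attains the maximum. This is the usual dynamic program, and backward induction gives $\E(ALG)=h_1$.

\begin{proof}[Proof of \Cref{thm:unlabeled}]
For $u<n$, let $b_u=\max_{(u,v)\in E}h_v$ and $g_u=\max_{e=(u,v)}\{w_e+h_v\}-b_u$. Then $g_u\geq0$ and $h_u=b_u+\E(g_u)$, so every edge $e=(u,v)$ satisfies
\[
w_e\leq h_u-h_v+g_u \qquad\text{and}\qquad \E(g_u)\leq h_u-h_v .
\]
Sum the first inequality along the prophet's path, and the second along each of the $k$ covering paths. This gives $\E(OPT)\leq h_1+\sum_{u<n}\E(g_u)\leq h_1+kh_1$.
\end{proof}

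\subsection{Graphs with Edge Labels}\label{sec:labels}

We now prove the main theorem of~\cite{CO24}, with the improved ratio.

\begin{theorem}\label{thm:main}
On a graph of width $k$ with at most $d$ labels per edge, some deterministic algorithm achieves
\[
\E(ALG)\;\geq\;\frac{\E(OPT)}{k(d+1)+1}\;\geq\;\frac{\E(OPT)}{k(d+2)} .
\]
\end{theorem}

\paragraph{Algorithm.}
We compute a number $h_u$ and a price vector $p_u\in\mathbb{R}^L$ for each node, going backward from $h_n=0$ and $p_n=0$. At a node $u<n$, let $b_u$ be the largest $h_v$ over the unlabeled edges $(u,v)$, and call an edge that attains it the \emph{safe edge}. The \emph{surplus} of $u$ is
\begin{equation}\label{eq:surplus}
g_u=\max_{e=(u,v)}\big\{w_e-p_{u+1}\cdot a_e+h_v\big\}-b_u ,
\end{equation}
and the \emph{preferred edge} $e_u$ is an edge that attains this maximum. Ties are broken by a fixed order, so $g_u$ and $e_u$ are functions of $W_u$. Set
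\begin{equation}\label{eq:update}
h_u=b_u+\E(g_u),\qquad
p_u(\ell)=p_{u+1}(\ell)+\frac{1}{c_\ell}\,\E\big(g_u\,\mathbf{1}_{\{\ell\in L_{e_u}\}}\big).
\end{equation}
At node $u$, the algorithm follows the preferred edge if the remaining capacities allow it, and the safe edge otherwise. Its path is therefore feasible.

The safe edge is a candidate in \eqref{eq:surplus}, so $g_u\geq0$. Hence $h_u\geq b_u$ and $p_1\geq p_2\geq\dots\geq p_n=0$. We compare both the algorithm and the prophet with $h_1$.

\begin{lemma}\label{lem:online}
$\E(ALG)\geq h_1$.
\end{lemma}

\begin{proof}
Let $A(u,z)$ be the expected value that the algorithm collects if it is started at $u$ with $z_\ell\in\{0,\dots,c_\ell\}$ units of each label $\ell$ already used. We prove by backward induction on $u$ that
\[
A(u,z)\geq h_u-p_u\cdot z \qquad\text{for all } z.
\]
The lemma is the case $u=1$, $z=0$. For $u=n$ both sides are zero. Let $u<n$ and condition on $W_u$, which is independent of the values at later nodes.

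If the algorithm follows $e_u=(u,v)$, then by induction and $p_v\leq p_{u+1}$ it expects at least
\[
w_{e_u}+h_v-p_{u+1}\cdot(z+a_{e_u})=b_u+g_u-p_{u+1}\cdot z .
\]
Otherwise $z_\ell=c_\ell$ for some $\ell\in L_{e_u}$. The algorithm then follows the safe edge and, for the same reasons, expects at least $b_u-p_{u+1}\cdot z$. Since $g_u\geq0$, in both cases it expects at least
\[
b_u+g_u-p_{u+1}\cdot z-g_u\sum_{\ell\in L_{e_u}}\frac{z_\ell}{c_\ell}.
\]
By \eqref{eq:update}, the expectation of this expression over $W_u$ is $h_u-p_u\cdot z$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Let $S=\sum_{u<n}\E(g_u)$. By \eqref{eq:surplus}, together with $b_u\leq h_u$ and $p_{u+1}\leq p_1$, every edge $e=(u,v)$ satisfies
\[
w_e\leq h_u-h_v+g_u+p_1\cdot a_e
\]
in every realization. Summing along the prophet's path, which is feasible, gives $OPT\leq h_1+\sum_{u<n}g_u+p_1\cdot c$. By \eqref{eq:update}, $p_1\cdot c=\sum_{u<n}\E(g_u\,|L_{e_u}|)\leq dS$. Therefore
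\[
\E(OPT)\leq h_1+(d+1)S .
\]

Next, every unlabeled edge $(u,v)$ satisfies $0\leq\E(g_u)=h_u-b_u\leq h_u-h_v$. Summing along $k$ unlabeled $s,t$-paths that cover $V$ gives $S\leq kh_1$. With \Cref{lem:online}, we conclude that
\[
\E(OPT)\leq\big(k(d+1)+1\big)\,h_1\leq\big(k(d+1)+1\big)\,\E(ALG). \qedhere
\]
\end{proof}

\subsection{An Upper Bound for Unlabeled Edges}

The following instance of Cristi and Oren shows that the ratio in \Cref{thm:unlabeled} is optimal.

\begin{example}[Upper bound of $1/(k+1)$, from~\cite{CO24}]\label{ex:tight}
Join $s$ to $t$ by an edge of value $1$ and by $k$ internally disjoint paths of two edges each, so that the width is $k$. On each of these paths the first edge is worth $0$. The second is independently worth $1/\varepsilon$ with probability $\varepsilon$, and $0$ otherwise. The DM learns nothing at $s$, and each of her options has expected value $1$. The prophet earns $\big(1-(1-\varepsilon)^k\big)/\varepsilon+(1-\varepsilon)^k$ in expectation, which tends to $k+1$ as $\varepsilon\to0$.
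\end{example}

\section{Discussion}

Each parameter enters the proof once: the width through $S\leq kh_1$, and the number of labels per edge through $p_1\cdot c\leq dS$. The algorithm needs to know neither. It also never computes or samples the prophet's path, since each expectation in \eqref{eq:update} involves the edges out of a single node. We end with two questions.
\begin{itemize}
\item The optimal ratio with labels: we do not know whether \Cref{thm:main} is tight for $d\geq1$. Is the product $kd$ necessary, or is a ratio such as $\frac{1}{k+d+1}$ achievable?
\item Unknown distributions: Cristi and Oren ask what can be done from samples. How much of the guarantee survives if the expectations in \eqref{eq:update} are replaced by averages over a few samples of each $W_u$?
\end{itemize}

\end{document}
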